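\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{{\sc Condition}}
\newtheorem{example}[theorem]{{\sc Example}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

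\title{A short proof of the multivariate functional de Jong CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the functional central limit theorem of D\"obler, Kasprzak and Peccati for vectors of degenerate $U$-statistics whose fourth moments tend to $3$. It rests on one inequality for the product of two such statistics, and it needs only de Jong's original negligibility condition in place of the reinforced one. We also correct the statement: the limiting variance functions must be assumed continuous. If they are not, the finite-dimensional distributions still converge, but the processes are not tight.
\end{abstract}
\maketitle

\section{Introduction and statements of main results}

\subsection{Motivation}

Hoeffding's decomposition splits a square-integrable function of independent random variables into orthogonal pieces, called \emph{degenerate $U$-statistics}. De Jong \cite{dJ89,dJ90} discovered that a normalized statistic of this kind, of fixed order, is asymptotically normal if its fourth moment tends to $3$ and no single variable carries an appreciable share of its variance. This is a discrete forerunner of the fourth moment theorem on Wiener chaos \cite{NP05}. Quantitative and multivariate versions are proved in \cite{DP17}; see \cite{Do23,Do26} for later refinements.

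D\"obler, Kasprzak and Peccati \cite[Theorem 1.4]{DKP} extended de Jong's theorem to the processes obtained by revealing the variables one at a time. Their proof, the only one we know, combines a multivariate bound from Stein's method, estimates from \cite{DP17} for sums over quadruples of index sets, and a result from \cite{dJ89} that carries the fourth moment condition from time $1$ back to earlier times. The last step uses a reinforced Lindeberg condition. Whether that condition can be avoided is left open in \cite[Remark 1.6(a)]{DKP}.

The present note proves the functional theorem without any of these tools, and without the reinforced condition.

One correction is unavoidable. As printed, \cite[Theorem 1.4]{DKP} asserts that the limit has continuous paths, with no regularity assumption on its variance functions. This is false, as Example \ref{ex} shows. We prove the printed conclusion whenever those functions are continuous, which is exactly when it holds. Convergence of the finite-dimensional distributions is proved in all cases.

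\subsection{Setup and main theorems}

Fix integers $d\ge1$ and $1\le p_1<\dots<p_d$, and write $[n]=\{1,\dots,n\}$. For each $m\in\N$, let $X^{(m)}_1,\dots,X^{(m)}_{n_m}$ be independent random elements of arbitrary measurable spaces. For $1\le k\le d$, let
\[
W^{(m)}(k)=\sum_{J\subseteq[n_m],\ |J|=p_k}W^{(m)}_J(k)
\]
be a degenerate $U$-statistic of order $p_k$ in these variables (see Section \ref{Ustats}), with unit variance and finite fourth moment. No symmetry is assumed. The process $\bW^{(m)}$, a random element of the Skorohod space $D=D([0,1];\R^d)$, has coordinates
\[
\bW^{(m)}_t(k):=\sum_{J\subseteq[\lfloor n_mt\rfloor],\ |J|=p_k}W^{(m)}_J(k),\qquad 0\le t\le1.
\]
Its variance functions and maximal influences are
\[
v_{m,k}(t):=\E\bigl[\bW^{(m)}_t(k)^2\bigr],\qquad
\rho_{m,k}^2:=\max_{1\le i\le n_m}\sum_{J\ni i}\E\bigl[W^{(m)}_J(k)^2\bigr].
\]
By degeneracy, $\E[\bW^{(m)}_s(k)\bW^{(m)}_t(l)]=\delta_{k,l}\,v_{m,k}(s\wedge t)$. Unless stated otherwise, limits are taken as $m\to\infty$.

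\begin{condition}[Convergence of variances]\label{cvar}
For every $k$, the functions $v_{m,k}$ converge pointwise on $[0,1]$ to a function $v_k$.
\end{condition}

\begin{condition}[Vanishing influences]\label{cinf}
For every $k$, $\rho_{m,k}\to0$.
\end{condition}

\begin{condition}[Fourth moments]\label{cfour}
For every $k$, $\E[W^{(m)}(k)^4]\to3$.
\end{condition}

Under Condition \ref{cvar}, define $\bZ$ by $\bZ_t(k):=B_{v_k(t)}(k)$, where $B(1),\dots,B(d)$ are independent standard Brownian motions. This process has continuous paths if and only if all the $v_k$ are continuous.

\begin{theorem}\label{main}
Assume Conditions \ref{cvar}--\ref{cfour}.
\begin{enumerate}[{\normalfont(i)}]
\item The finite-dimensional distributions of $\bW^{(m)}$ converge to those of $\bZ$.
\item If $v_1,\dots,v_d$ are continuous, then $\bW^{(m)}$ converges in law to the continuous process $\bZ$, for both the uniform and the Skorohod topology on $D$.
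\end{enumerate}
\end{theorem}

The second result shows that continuity is necessary in (ii). It replaces the compactness statement \cite[Theorem 1.5]{DKP}.

\begin{theorem}\label{compact}
Assume Conditions \ref{cinf} and \ref{cfour}. If a subsequence of $(\bW^{(m)})$ converges in law for the Skorohod topology, then Condition \ref{cvar} holds along it with continuous $v_1,\dots,v_d$, and the limit is the corresponding process $\bZ$. The laws of the $\bW^{(m)}$ are relatively compact, for either topology, if and only if every pointwise subsequential limit of $(v_{m,1},\dots,v_{m,d})$ is continuous.
\end{theorem}

In \cite{DKP}, Condition \ref{cinf} is replaced by the stronger requirement
\begin{equation}\label{reinforced}
D_{m,k}\,\rho_{m,k}^2\to0,\qquad\text{where}\quad
D_{m,k}:=\max_{J:\,W_J^{(m)}(k)\ne0}\frac{\E[W^{(m)}_J(k)^4]}{\E[W^{(m)}_J(k)^2]^2}\ge1.
\end{equation}
Even this does not force the $v_k$ to be continuous.

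\begin{example}\label{ex}
Let $d=1$, let $p\ge1$ be any order, and let $n_m=2pm^2$. With independent standard normal $X_j$, put
\[
W^{(m)}=\frac1{\sqrt m}\sum_{i=m^2-m+1}^{m^2}X_{(i-1)p+1}\cdots X_{ip}.
\]
Then $\rho_{m,1}^2=1/m$, $D_{m,1}=3^p$ and $\E[(W^{(m)})^4]=3+(3^p-3)/m$. The function $v_{m,1}$ equals $0$ on $[0,\frac12-\frac1{2m}]$ and $1$ on $[\frac12,1]$. Hence all the hypotheses of \cite[Theorems 1.4 and 1.5]{DKP} hold, with $v_1=\mathbf 1_{[1/2,1]}$. But $\bZ$ jumps at time $\frac12$, and by Theorem \ref{compact} no subsequence of $(\bW^{(m)})$ converges in law.
\end{example}

\begin{remark}
\begin{enumerate}[(a)]
\item The gap in \cite{DKP} lies in the tightness argument of Section 3.1.2 there. The maximal inequality used controls the size of the whole path, but not its oscillation over short time intervals.
\item Example \ref{ex} is a homogeneous sum, so the functional limit theorems for such sums in \cite[Section 1.4]{DKP} need the same continuity assumption. The limits $B_{t^{p/a}}$ constructed there are unaffected.
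\item The proof of Theorem \ref{main}(i) uses that the orders are distinct only to identify the limiting covariance. With equal orders allowed, it shows that the mixed fourth moment assumption (iv) in \cite[Theorem 1.7]{DP17} is redundant. This was known for Rademacher chaos \cite{Zh}.
\end{enumerate}
\end{remark}

\subsection{About our approach}

We write the product of two degenerate $U$-statistics as
\[
UV=\E[UV]+U\diamond V+R(U,V),
\]
where $U\diamond V$ collects the terms with disjoint index sets. The hypotheses make $R(W,W)$ small for each coordinate $W$. Lemma \ref{key} shows that $R(W,V)$ is then small for every $V$ of the same or lower order that has bounded fourth moment and small influences. Nothing is required of the fourth \emph{cumulant} of $V$. We may therefore take $V=\bW_t$ and condition on the past at time $t$, which turns $R(W,\bW_t)$ into $R(\bW_t,\bW_t)$. This one step replaces the appeal to \cite{dJ89}, and it is the reason why \eqref{reinforced} is not needed.

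It follows that the increments of the martingale $\bW$ have almost deterministic conditional covariances and suitably small fourth moments. The theorem then needs only Doob's inequality, L\'evy's continuity theorem and the portmanteau theorem.

Several ingredients are borrowed. The contraction identities \eqref{id1} and \eqref{id2} come from Gaussian analysis \cite{NP05,NR}. Computing only the top component of a product, and bounding the rest by orthogonality, belongs to the spectral approach of \cite{Le,ACP,CNPP}. Inequality \eqref{key1} is \cite[Lemma 2.10]{DP17}, and for distinct orders \eqref{key2} is close to \cite[Corollary 2.7]{DKP}. The closest precedents for Section \ref{Ustats} as a whole are the estimates of D\"obler, Vidotto and Zheng \cite{DVZ} on Poisson chaos and those of Zheng \cite{Zh} on Rademacher chaos, where diagonal terms are also bounded by influences. The martingale structure was already used in \cite{dJ90,DKP}, and Section \ref{fidi} is the classical characteristic function proof of the martingale CLT. What we add is the equal-order case of \eqref{key2} for general $U$-statistics, and its combination with conditioning in Lemma \ref{incr}.

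\section{Degenerate $U$-statistics and their products}\label{Ustats}

Let $X_1,\dots,X_n$ be independent, with $X_j$ having law $\mu_j$ on a space $E_j$. For $A\subseteq[n]$, put $\F_A=\sigma(X_j:j\in A)$. A \emph{degenerate $U$-statistic of order $p\ge1$} is a sum $U=\sum_{|J|=p}U_J$ over subsets $J$ of $[n]$, where $U_J\in L^2(\F_J)$ and
\[
\E[U_J\mid\F_A]=0\qquad\text{whenever }J\not\subseteq A.
\]
These sums form a vector space $\Hs_p$. The definition shows that the $U_J$ are mutually orthogonal, and that $\Hs_p$ is orthogonal to every square-integrable function of fewer than $p$ of the variables. In particular, the spaces $\Hs_p$ are mutually orthogonal. Also,
\[
\E[U\mid\F_A]=\sum_{J\subseteq A}U_J,\qquad\text{so that}\qquad
U_J=\sum_{A\subseteq J}(-1)^{|J\setminus A|}\,\E[U\mid\F_A].
\]
Thus $U_J$ is determined by $U$, and lies in $L^4$ if $U$ does. We write $\rho(U)^2:=\max_i\sum_{J\ni i}\E[U_J^2]$.

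For $U\in\Hs_p\cap L^4$ and $V\in\Hs_q\cap L^4$, define
\[
U\diamond V:=\sum_{J\cap K=\emptyset}U_JV_K,\qquad
R(U,V):=\sum_{J\cap K\ne\emptyset}\bigl(U_JV_K-\E[U_JV_K]\bigr).
\]
Both expressions are symmetric and bilinear. For disjoint $J$ and $K$, independence gives $\E[U_JV_K\mid\F_A]=\E[U_J\mid\F_A]\,\E[V_K\mid\F_A]$. Hence $U\diamond V\in\Hs_{p+q}$, and
\begin{equation}\label{conddiamond}
\E[U\diamond V\mid\F_A]=\E[U\mid\F_A]\diamond\E[V\mid\F_A].
\end{equation}
Each summand of $R(U,V)$ is centered and depends on fewer than $p+q$ variables. Therefore
\begin{equation}\label{dec}
UV=\E[UV]+U\diamond V+R(U,V)
\end{equation}
is an orthogonal decomposition in $L^2$. Conditioning it on $\F_A$ and using \eqref{conddiamond}, we get
\begin{equation}\label{condR}
\E[R(U,V)\mid\F_A]=R\bigl(\E[U\mid\F_A],V\bigr)\qquad\text{if $V$ is $\F_A$-measurable.}
\end{equation}

In the next two lemmas, $q\le p$, the statistics $U\in\Hs_p\cap L^4$ and $V\in\Hs_q\cap L^4$ have variance at most $1$, and
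\[
\delta:=p\,4^p\max\{\rho(U)^2,\rho(V)^2\}.
\]

\begin{lemma}\label{top}
We have
\begin{align}
\norm{U\diamond V}_2&\le2^p\,\norm U_2\norm V_2,\label{top0}\\
\norm{U\diamond U}_2^2&\ge2\norm U_2^4-\delta,\label{top1}\\
\norm{U\diamond V}_2^2&\ge\norm U_2^2\norm V_2^2-\E[UV]^2+\E[(U\diamond U)(V\diamond V)]-2\delta.\label{top2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Kernels.} Let $E$ be the disjoint union of the $E_j$, with the measure $\mu=\sum_j\mu_j$. On each $E^r$ we integrate against $\mu^{\otimes r}/r!$, where $E^0$ is a point of mass one. Let $\Delta$ be the set of tuples that have two entries in the same $E_j$. The \emph{kernel} of $U$ is the symmetric function $f$ on $E^p$ that vanishes on $\Delta$ and satisfies $f(X_{j_1},\dots,X_{j_p})=U_{\{j_1,\dots,j_p\}}$ for distinct $j_1,\dots,j_p$. The map $U\mapsto f$ is a linear isometry into $L^2(E^p)$. If $g$ is the kernel of $V$, then the kernel of $U\diamond V$ is $(f*g)\mathbf 1_{\Delta^c}$, where
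\[
(f*g)(x):=\sum_{S\subseteq[p+q],\ |S|=p}f(x_S)\,g(x_{S^c}),\qquad x\in E^{p+q}.
\]
If $F$ is a symmetric function in $L^2(E^{p+q})$, the $\binom{p+q}p$ summands have the same integral against $F$. With our normalization, this gives
\begin{equation}\label{unfold}
\int F\cdot(f*g)=\int_{E^p}\int_{E^q}F(y,z)f(y)g(z)\dd z\dd y.
\end{equation}
The same holds for nonnegative symmetric functions $F,f,g$.

\emph{The diagonal is small.} By Cauchy--Schwarz, $(f*g)^2\le4^p\,(f^2*g^2)$. Apply \eqref{unfold} to $f^2$ and $g^2$. The choice $F=1$ gives \eqref{top0}, and the choice $F=\mathbf 1_\Delta$ gives
\[
\int_\Delta(f*g)^2\le4^p\sum_{J\cap K\ne\emptyset}\E[U_J^2]\,\E[V_K^2]
\le4^p\sum_J\E[U_J^2]\sum_{i\in J}\sum_{K\ni i}\E[V_K^2]\le\delta.
\]
The same bound holds for $f*f$ and $g*g$. So $\norm{U\diamond U}_2^2$, $\norm{U\diamond V}_2^2$ and, when $q=p$, $\E[(U\diamond U)(V\diamond V)]$ differ by at most $\delta$ from $\norm{f*f}^2$, $\norm{f*g}^2$ and $\langle f*f,g*g\rangle$, respectively.

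\emph{Positivity.} For $0\le r\le q$, $a\in E^{p-r}$ and $a'\in E^{q-r}$, put
\[
\phi_r(a,a'):=\int_{E^r}f(a,b)\,g(b,a')\dd b.
\]
Take $F=f*g$ in \eqref{unfold}. Each term of $F(y,z)$ arises from $f(y)g(z)$ by exchanging $r$ entries $b$ of $y=(a,b)$ with $r$ entries $b'$ of $z=(b',a')$, for some $r$. There are $\binom pr\binom qr$ such choices, and this factor turns $\dd y\dd z$ into $\dd a\dd b\dd b'\dd a'$. Hence
\begin{equation}\label{id1}
\norm{f*g}^2=\sum_{r=0}^q\int f(a,b)g(b',a')\,f(a,b')g(b,a')=\sum_{r=0}^q\int\phi_r(a,a')^2.
\end{equation}
When $q=p$, the same computation gives
\begin{equation}\label{id2}
\langle f*f,g*g\rangle=\sum_{r=0}^p\int f(a,b)f(b',a')\,g(a,b')g(b,a')=\sum_{r=0}^p\int\phi_r(a,a')\,\phi_r(a',a).
\end{equation}
All these integrals converge absolutely, by Cauchy--Schwarz. Note that $\phi_0(a,a')=f(a)g(a')$.

For $g=f$, the terms $r=0$ and $r=p$ of \eqref{id1} each equal $\norm f^4$, which proves \eqref{top1}. If $q<p$, both expectations in \eqref{top2} vanish, and the term $r=0$ of \eqref{id1} proves \eqref{top2}. If $q=p$, subtract \eqref{id2} from \eqref{id1}. The term $r=0$ contributes $\norm f^2\norm g^2-\langle f,g\rangle^2$, and the other terms are nonnegative by Cauchy--Schwarz. This proves \eqref{top2} in the remaining case.
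\end{proof}

\begin{lemma}\label{key}
We have
\begin{align}
\norm{R(U,U)}_2^2&\le\E[U^4]-3\,\E[U^2]^2+\delta,\label{key1}\\
\norm{R(U,V)}_2^2&\le\norm{R(U,U)}_2\,\norm V_4^2+2\delta.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
We compute $\E[U^2V^2]$ in two ways. Since \eqref{dec} is orthogonal,
\[
\E[U^2V^2]=\E[UV]^2+\norm{U\diamond V}_2^2+\norm{R(U,V)}_2^2.
\]
For $V=U$, this and \eqref{top1} give \eqref{key1}. Next, multiply the decomposition \eqref{dec} of $U^2$ by $V^2$. The difference $V^2-V\diamond V$ is a sum of functions of fewer than $2q\le2p$ variables, so it is orthogonal to $U\diamond U$. Thus
\[
\E[U^2V^2]=\norm U_2^2\norm V_2^2+\E[(U\diamond U)(V\diamond V)]+\E[R(U,U)V^2].
\]
Comparing the two expressions and using \eqref{top2}, we obtain $\norm{R(U,V)}_2^2\le\E[R(U,U)V^2]+2\delta$. Cauchy--Schwarz now gives \eqref{key2}.
\end{proof}

\section{Proofs}

Throughout this section we assume Conditions \ref{cinf} and \ref{cfour}, and we mostly drop the superscript $m$. Put $\G_t:=\sigma(X_j:j\le n_mt)$. Then $\bW_t(k)=\E[W(k)\mid\G_t]$, so $\bW$ is a martingale, and its $L^4$ norms are bounded uniformly in $t$ and $m$. With $|\cdot|$ the Euclidean norm, let
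\[
\tau_m(t):=\E|\bW_t|^2=\sum_{k=1}^dv_{m,k}(t),\qquad\kappa:=1+2^{p_d}.
\]

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The increments}

\begin{lemma}\label{incr}
Let $0\le s\le t\le1$ be times that may depend on $m$, and put $Y=\bW_t-\bW_s$. Then
\begin{gather}
\E[Y(k)Y(l)\mid\G_s]-\E[Y(k)Y(l)]\to0\quad\text{in $L^2$, for all $k,l$,}\label{incr1}\\
\bigl(\E|Y|^4\bigr)^{1/2}\le\kappa\bigl(\tau_m(t)-\tau_m(s)\bigr)+o(1).\label{incr2}
\end{gather}
\end{lemma}

\begin{proof}
The coordinates of $\bW_s$, $\bW_t$ and $Y$ are partial sums of the $W(k)$. They have variance at most $1$, vanishing influences and bounded $L^4$ norms. So Lemma \ref{key} applies to them, with $\delta\to0$.

Fix $l\le k$. By \eqref{key1}, $R(W(k),W(k))\to0$ in $L^2$. By \eqref{key2}, the same is then true of $R(W(k),\bW_t(k))$. Now \eqref{condR} gives
\[
R\bigl(\bW_t(k),\bW_t(k)\bigr)=\E\bigl[R\bigl(W(k),\bW_t(k)\bigr)\bigm|\G_t\bigr]\to0\quad\text{in }L^2.
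\]
A second use of \eqref{key2} shows that $R(\bW_t(k),Y(l))\to0$. In the same way, $R(\bW_s(k),Y(l))\to0$. Subtracting, we find that $R(Y(k),Y(l))\to0$, that is,
\[
Y(k)Y(l)=\E[Y(k)Y(l)]+Y(k)\diamond Y(l)+o(1)\quad\text{in }L^2.
\]
By \eqref{conddiamond}, $\E[Y(k)\diamond Y(l)\mid\G_s]=0$, which proves \eqref{incr1}. Taking $l=k$ and using \eqref{top0}, we get $\norm{Y(k)^2}_2\le\kappa\,\E[Y(k)^2]+o(1)$. Summing over $k$ proves \eqref{incr2}.
\end{proof}

\subsubsection{Convergence of finite-dimensional distributions}\label{fidi}

Fix $t_1,\dots,t_L\in[0,1]$ and $\lambda_1,\dots,\lambda_L\in\R^d$, and put $S=\sum_a\langle\lambda_a,\bW_{t_a}\rangle$. By Condition \ref{cvar}, $\E[S^2]$ converges to the variance of $\sum_a\langle\lambda_a,\bZ_{t_a}\rangle$. By L\'evy's continuity theorem, it suffices to show that
\begin{equation}\label{cf}
\E[e^{\ii S}]-e^{-\E[S^2]/2}\to0.
\end{equation}

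The function $\tau_m$ is a nondecreasing, right-continuous step function going from $0$ to $d$. Its jumps are at most $\sum_k\rho_{m,k}^2=o(1)$. Fix $N\in\N$. Cut $[0,1]$ at $t_1,\dots,t_L$, and at the first times at which $\tau_m$ reaches or exceeds the levels $d/N,\dots,(N-1)d/N$. This gives points $0=s_0\le s_1\le\dots\le s_{N+L}=1$, depending on $m$, such that
\begin{equation}\label{mesh}
\tau_m(s_j)-\tau_m(s_{j-1})\le d/N+o(1)\qquad\text{for all }j.
\end{equation}
Then $S=\sum_j\xi_j$ is a sum of martingale differences
\[
\xi_j:=\langle\theta_j,\bW_{s_j}-\bW_{s_{j-1}}\rangle,\qquad\theta_j:=\sum_{a:\,t_a\ge s_j}\lambda_a,
\]
and $|\theta_j|\le\sum_a|\lambda_a|$. With $b_j:=\E[\xi_j^2]$, Taylor's formula gives
\[
\epsilon_j:=\E\Bigl|\E[e^{\ii\xi_j}\mid\G_{s_{j-1}}]-e^{-b_j/2}\Bigr|
\le\frac12\,\E\Bigl|\E[\xi_j^2\mid\G_{s_{j-1}}]-b_j\Bigr|+\frac16\,\E|\xi_j|^3+\frac18\,b_j^2.
\]
The first term on the right tends to $0$ by \eqref{incr1}. By \eqref{incr2} and \eqref{mesh}, the other two add up to at most $cN^{-3/2}+o(1)$, where $c$ does not depend on $N$.

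The numbers $\psi_j:=\E[e^{\ii(\xi_1+\dots+\xi_j)}]$ satisfy $\psi_0=1$ and $|\psi_j-e^{-b_j/2}\psi_{j-1}|\le\epsilon_j$. Since $\sum_jb_j=\E[S^2]$, iteration yields
\[
\Bigl|\E[e^{\ii S}]-e^{-\E[S^2]/2}\Bigr|\le\sum_{j=1}^{N+L}\epsilon_j\le c\,(N+L)N^{-3/2}+o(1).
\]
Letting $m\to\infty$ and then $N\to\infty$ proves \eqref{cf}, and hence part (i).

\subsubsection{Conclusion of the argument}

Doob's inequality, $\E\max_{j\le n}|M_j|^4\le(4/3)^4\,\E|M_n|^4$ for a martingale $M$ in $\R^d$, combines with \eqref{incr2} to give
\begin{equation}\label{doob}
\E\sup_{s\le u\le t}|\bW_u-\bW_s|^4\le4\kappa^2\bigl(\tau_m(t)-\tau_m(s)\bigr)^2+o(1).
\end{equation}
Here $s$ and $t$ may again depend on $m$.

Suppose now that the $v_k$ are continuous, and put $\tau=\sum_kv_k$. For $x\in D$, define $(\pi_Nx)(t):=x(\lfloor Nt\rfloor/N)$. Summing \eqref{doob} over the intervals $[\frac{j-1}N,\frac jN]$, we obtain
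\begin{equation}\label{approx}
\limsup_{m\to\infty}\E\norm{\bW^{(m)}-\pi_N\bW^{(m)}}_\infty^4
\le4\kappa^2d\,\max_{1\le j\le N}\Bigl(\tau\bigl(\tfrac jN\bigr)-\tau\bigl(\tfrac{j-1}N\bigr)\Bigr).
\end{equation}
The right side tends to $0$ as $N\to\infty$, because $\tau$ is uniformly continuous.

The process $\bW^{(m)}$ takes values in a finite-dimensional subspace of $D$, and $\bZ$ takes values in the separable subspace of continuous paths. So both are Borel measurable for the uniform norm. Let $h:D\to\R$ be bounded and Lipschitz for that norm. For fixed $N$, part (i) gives $\E h(\pi_N\bW^{(m)})\to\E h(\pi_N\bZ)$. As $N\to\infty$, $\pi_N\bZ\to\bZ$ uniformly. Together with \eqref{approx}, these facts give $\E h(\bW^{(m)})\to\E h(\bZ)$. By the portmanteau theorem, $\bW^{(m)}$ converges in law to $\bZ$ for the uniform topology, and hence for the coarser Skorohod topology. This proves part (ii).\qed

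\subsection{Proof of Theorem \ref{compact}}

For $x\in D$, let $\operatorname{jump}(x):=\sup_{0<t\le1}|x(t)-x(t-)|$. Take the partition in \eqref{mesh} with $L=0$. A jump of $\bW$ in $(s_{j-1},s_j]$ has size at most $2\sup_{s_{j-1}\le u\le s_j}|\bW_u-\bW_{s_{j-1}}|$. Neither \eqref{mesh} nor \eqref{doob} uses Condition \ref{cvar}, and together they give
\[
\E\bigl[\operatorname{jump}(\bW^{(m)})^4\bigr]\le64\kappa^2d^2/N+o(1).
\]
As $N$ is arbitrary, $\operatorname{jump}(\bW^{(m)})\to0$ in probability.

Suppose that a subsequence converges in law to $\bU$ for the Skorohod topology. The map $\operatorname{jump}$ is continuous for this topology \cite[Section 12]{Bil}, so $\bU$ has continuous paths. Consequently, all finite-dimensional distributions converge along the subsequence. Since fourth moments are bounded, $v_{m,k}(t)\to v_k(t):=\E[\bU_t(k)^2]$ for all $t$ and $k$. By Theorem \ref{main}(i), $\bU$ has the finite-dimensional distributions of the corresponding process $\bZ$. In particular, $\bU_t(k)$ is centered normal with variance $v_k(t)$. As $\bU$ is continuous, so is each $v_k$. This proves the first assertion.

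Suppose next that the laws are relatively compact for one of the two topologies, and that the $v_{m,k}$ converge pointwise along a subsequence. A further subsequence converges in law for the Skorohod topology, so the limits $v_k$ are continuous by the first assertion.

Conversely, suppose that all pointwise subsequential limits are continuous. By Helly's selection theorem, every subsequence has a further subsequence along which the monotone functions $v_{m,k}$ converge at every point. Theorem \ref{main}(ii) then gives convergence in law along it, for both topologies.\qed

\end{document}
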